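\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\paragraph#1{\vspace{0.4em}\noindent{\bf #1}}

\begin{document}

\title{Tight Bounds for Deterministic Gossip in a Directed Radio Network\\ of Given Diameter and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how the cost of deterministic gossip in a strongly connected radio network of unknown topology depends on the diameter $D$ and the maximum in-degree $\Delta$. The best published upper bound in these parameters, from 2002, is $\tilde O(D\Delta^{3/2})$ rounds. We first give an algorithm that needs $O(D\Delta\log^3N)$ rounds, where $N$ bounds the labels. We then prove that $\Omega(D\Delta/\log(D\Delta))$ rounds are necessary on $n$ nodes whenever $D\Delta\le n$ and $D\ge32\log n$, even to deliver a single token. The classical lower bounds for broadcast use acyclic networks and do not cover this setting. Both results adapt an idea that Newport used for gossip in smartphone networks: a small sample of random choices can serve every topology at once. In the algorithm, a leader uses such a sample to speed up its communication with the nodes it has discovered. In the lower bound, the adversary uses one to close a cycle of mutually dependent choices. We finish by showing that without strong connectivity the right bound is $\tilde\Theta(D\Delta^2)$.
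\end{abstract}

\section{Introduction}

This paper proves nearly matching upper and lower bounds for deterministic gossip in the {\em ad hoc radio network model}. Every node starts with a token, and every node must learn all the tokens.

\paragraph{Motivation.}
A radio network can contain a great many devices while having short routes and few devices within range of any one receiver. For such a network, the useful measures are the diameter $D$ and the maximum in-degree $\Delta$, and the dependence on the size should be only polylogarithmic.

In these terms, broadcasting one token deterministically takes $\tilde\Theta(D\Delta)$ rounds~\cite{cms03}, where the tilde hides logarithmic factors. Gossip has been less well understood. Clementi, Monti and Silvestri~\cite{cms01} solved it in $\tilde O(D\Delta^2)$ rounds. G\k{a}sieniec and Lingas~\cite{gl02} improved this to $O(D\Delta^{3/2}\log^3n)$ in 2002, and theirs is still the bound quoted in 2026~\cite{wc26}. It was not known whether the factor $\sqrt\Delta$ separating gossip from broadcast is needed. As far as we are aware, it was not even known whether the product $D\Delta$ is needed, because the broadcast lower bound uses networks on which gossip is impossible. We answer both questions.

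\paragraph{The Radio Network Model.}
The network is a directed graph that the nodes do not know. In each round a node either transmits or listens. A listener receives a message when exactly one of its in-neighbors transmits, and otherwise hears nothing. Links can be one-way, so a transmitter may have no quick means of finding out whether it was heard. For gossip the graph is assumed to be strongly connected. Feedback is therefore always possible, but it may have to travel around a long cycle.

\begin{figure}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
{\bf Bound} & {\bf Earlier} & {\bf This paper}\\
\hline\hline
\multicolumn{3}{|c|}{Strongly connected networks}\\
\hline
Upper & $\tilde O(D\Delta^{3/2})$ \cite{gl02} & $O(D\Delta\log^3N)$\\
Lower & $\Omega(D+\Delta)$ (trivial) & $\Omega(D\Delta/\log(D\Delta))$*\\
\hline\hline
\multicolumn{3}{|c|}{Arbitrary directed networks}\\
\hline
Upper & $\tilde O(D\Delta^2)$ \cite{cms01} & \\
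Lower & $\tilde\Omega(D\Delta+\Delta^2)$ \cite{cms01,cms03} & $\Omega(D\Delta^2)$**\\
\hline
\end{tabular}
\caption{{\bf Deterministic round complexity in terms of $D$ and $\Delta$.} The middle column gives the best earlier bounds known to us. In an arbitrary directed network, each token must get to the nodes reachable from its origin. (*) For $D\Delta\le n$ and $D\ge32\log n$. (**) For $D^2\Delta^2\le n$.}
\label{fig:results}
\end{figure}

\paragraph{Results.}
Figure~\ref{fig:results} summarizes our bounds. Their starting point is the way Newport~\cite{newport17} removed shared randomness from a gossip algorithm for the mobile telephone model. Generalizing Newman's Theorem~\cite{newman91}, he sampled a small collection of random strings and took a union bound over all topologies, to show that most strings in the collection work for any one topology. A leader could then name a string by sending a short seed. That algorithm remains randomized, since the leader picks its seed blindly. We use the same sampling argument to obtain deterministic results.

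In Section~\ref{sec:sub}, we build a table of $\tilde O(\Delta)$ seeds, a constant fraction of which resolve the contention at any given receiver. The network tries the whole table once, and each node records the seeds that worked for it. From the records it has collected, a leader can choose $O(\log N)$ seeds that work for all the corresponding nodes. It can then reach these nodes in $\tilde O(D)$ rounds instead of $\tilde O(D\Delta)$, without knowing all the links that might interfere. We also show how it can collect replies in $\tilde O(D+\Delta)$ rounds.

In Sections~\ref{sec:deep} and~\ref{sec:shallow}, the leader uses these fast round trips to explore the network backward from itself. The cases $D\ge\Delta$ and $D<\Delta$ need different algorithms. Together they solve gossip in $O(D\Delta\log^3N)$ rounds.

In Section~\ref{sec:lower}, we prove the matching lower bound. The usual adversary chooses each layer of the network after seeing what the earlier layers transmit. On a cycle there is no first layer, and every choice depends on every other. We show that consistent choices exist on a ring of logarithmically many gadgets. The proof samples a small set of gadget configurations that copes with everything the network might send around the ring.

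In Section~\ref{sec:acyclic}, we show that the algorithm's use of strong connectivity is unavoidable. Without it, the $\tilde O(D\Delta^2)$ bound of~\cite{cms01} is optimal up to logarithmic factors.

These results have some limits. A polylogarithmic gap remains, and we do not claim that the algorithm is optimal when $D\Delta$ is much larger than $n$. As is usual in this model, messages and local computation are unbounded. Our tables are shown to exist by the probabilistic method, and nodes find them by exhaustive search.

\paragraph{Related Work.}
In terms of $n$ alone, Chrobak, G\k{a}sieniec and Rytter~\cite{cgr02} solved gossip deterministically in $\tilde O(n^{3/2})$ rounds. G\k{a}sieniec, Radzik and Xin~\cite{grx04} reduced this to $\tilde O(n^{4/3})$, and Kuschner et al.~\cite{ksyc24} improved the logarithmic factors. Wu and Chrobak~\cite{wc26} recently gave faster algorithms for sparse and for regular graphs. All these bounds are at least linear in $n$.

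The closest algorithm to ours is that of G\k{a}sieniec and Lingas~\cite{gl02}, who introduced the plan of combining techniques for unknown topologies with schedules for known ones. We follow this plan, and our gain comes from the cost of a round trip. Our seeds are modeled on the Decay protocol~\cite{bgi92}. Our reply schedule adapts to directed graphs the gathering trees of G\k{a}sieniec, Peleg and Xin~\cite{gpx07}. Repeatedly isolating half of a set of contenders goes back to Koml\'os and Greenberg~\cite{kg85}; see also~\cite{dgv05}.

Layer-by-layer adversaries for acyclic networks appear in~\cite{bd97,cms03}. The step in Section~\ref{sec:lower} that combines minimax with sampling is familiar from the study of games~\cite{ly94}. Section~\ref{sec:acyclic} builds on the greedy argument behind quadratic lower bounds for cover-free families (see, e.g.,~\cite{cr96}).

\section{Model and Problem}
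\label{sec:model}

A network is a directed graph on $n\ge2$ nodes with distinct labels from $[N]=\{0,\dots,N-1\}$. We identify each node with its label. Logarithms are to base two, and $L=\lceil\log N\rceil$.

All nodes start in round $1$, and any node may transmit in any round. A node hears a message in a round if and only if it listens and exactly one of its in-neighbors transmits. It cannot tell a collision from silence. Its {\em history} is the sequence of things it has heard, round by round. A deterministic algorithm chooses a node's next action from its label, its token and its history. In our algorithms, every message contains the sender's label and everything the sender knows.

\paragraph{Model Parameters.}
Every in-degree is at most $\Delta$. Except in Section~\ref{sec:acyclic}, the network is strongly connected and every directed distance is at most $D$. The nodes know $N$, $D$ and $\Delta$, and $D,\Delta\le N$. If $D$ and $\Delta$ are unknown, the nodes can interleave one execution for each pair of powers of two. The tokens are then delivered with an $O(L^2)$ slowdown.

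\paragraph{The Gossip Problem.}
An algorithm {\em solves gossip in $T$ rounds} if, on every network with the given parameters and for all token values, every node knows every token after round $T$.

\paragraph{Selector Preliminaries.}
A set $F$ {\em isolates} $u$ from $X$ if $F\cap X=\{u\}$. A group of nodes {\em runs} a sequence of sets $F_1,F_2,\dots$ by having its members in $F_i$ transmit in the $i$th round. We use two standard facts.

\begin{theorem}[Strong selectors, e.g., \cite{eff85}]
\label{thm:strong}
There is a sequence of $O(\Delta^2L)$ subsets of $[N]$ such that, for every $X\subseteq[N]$ with $|X|\le\Delta+1$, each $u\in X$ is isolated from $X$ by some set in the sequence.
\end{theorem}

\noindent If all nodes run this sequence, then each node hears from all of its in-neighbors.

\begin{theorem}[Chernoff bound]
\label{thm:chernoff}
A sum of independent indicator variables with expectation at least $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
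\end{theorem}

\section{Leader Communication Subroutines}
\label{sec:sub}

This section provides the three subroutines shared by our algorithms. {\em Setup} elects a leader and tests a table of seeds. {\em Downlink} carries a message from the leader to the nodes it has discovered. {\em Uplink} carries information back. Each is padded to a length that depends only on $N$, $D$ and $\Delta$, so all nodes always know which subroutine is running.

\paragraph{The Seed Table.}
A {\em seed} is a sequence of $L+1$ subsets of $[N]$. It {\em serves} a set $X$ if one of its subsets contains exactly one element of $X$.

\begin{lemma}
\label{lem:table}
There is a table of $m=O(\Delta L)$ seeds such that every nonempty $X\subseteq[N]$ with $|X|\le\Delta$ is served by at least $m/16$ of them.
\end{lemma}
\begin{proof}
Generate a seed by putting each label in its $i$th subset independently with probability $2^{-i}$. Fix $X$, let $x=|X|$, and consider $i=\lceil\log x\rceil+1$ and $p=2^{-i}$. Then $1/4<xp\le1/2$. The $i$th subset contains exactly one element of $X$ with probability $xp(1-p)^{x-1}\ge1/8$.

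Now generate $m=\lceil64\Delta\ln(N+1)\rceil$ independent seeds. By Theorem~\ref{thm:chernoff}, fewer than $m/16$ of them serve $X$ with probability at most $e^{-m/64}\le(N+1)^{-\Delta}$. There are fewer than $(N+1)^\Delta$ choices of $X$, so some table works for all of them.
\end{proof}

\paragraph{The Setup Subroutine.}
A {\em flood} from a set of sources consists of $D$ stages. The sources have {\em depth} $0$. In stage $i$, the nodes of depth $i-1$ run every seed in the table while all others listen. A node without a depth that hears a message in this stage takes depth $i$. By Lemma~\ref{lem:table} and induction, the depth of a node is its distance from the sources. A flood takes $O(D\Delta L^2)$ rounds.

Setup first elects a leader with $L$ floods, one for each bit position of the labels. Initially all nodes are candidates. In each flood, the sources are the remaining candidates with a $1$ in the current position. Every node learns whether there was a source, and if there was, the candidates with a $0$ withdraw. Exactly one candidate survives.

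Setup ends with one more flood, from the leader alone. During this flood each node $v$ prepares a {\em card}, which holds its label, token and depth. If its depth is $i\ge1$, the card also lists the seed and the sender of each message that $v$ heard in stage $i$. We call these the {\em good seeds} and the {\em senders} of $v$. Altogether, Setup takes $O(D\Delta L^3)$ rounds.

Cards have two useful properties. First, every node other than the leader has at least $m/16$ good seeds, by Lemma~\ref{lem:table} applied to its in-neighbors of depth $i-1$. Second, whoever holds the card of $v$ also holds the cards of the senders of $v$. This is because $v$ received those cards before completing its own, and messages contain everything their senders know.

\paragraph{The Downlink Subroutine.}
Let $K$ be the set of nodes whose cards the leader currently holds.

\begin{lemma}
\label{lem:down}
In $O(DL^2)$ rounds, the leader can deliver any message to all nodes of $K$. Afterward every node of the network knows whether it belongs to $K$.
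\end{lemma}
\begin{proof}
Sample $s=\lceil16\ln N\rceil$ seeds uniformly and independently from the table. A given node other than the leader has no good seed in the sample with probability at most $(15/16)^s<1/N$. Some sample therefore contains a good seed for every such node in $K$. The leader finds one by inspecting the cards, and attaches both the sample and $K$ to its message.

There are now $D$ stages. In stage $i$, the nodes of $K$ with depth $i-1$ run the $s$ sampled seeds, and all others listen. Suppose inductively that these nodes have the message, and consider $v\in K$ of depth $i$. In some round of some sampled seed, $v$ heard a sender $u$ during Setup. We have $u\in K$, so $u$ transmits in the corresponding round now. Every node transmitting in that round also did so during Setup. Hence $v$ hears $u$ again.

The stages take $Ds(L+1)=O(DL^2)$ rounds. A node belongs to $K$ exactly when it receives the message and finds itself listed.
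\end{proof}

\paragraph{The Uplink Subroutine.}
Let $W_j$ be the set of nodes whose distance {\em to} the leader is $j$, and let $R_j=W_0\cup\dots\cup W_j$, with $R_{-1}=\emptyset$. We measure the leader's progress as follows.

\begin{definition}
The leader has {\em radius} $j$ if it holds the card of every node in $R_j$ and the complete in-neighbor list of every node in $R_{j-1}$.
\end{definition}

\noindent After Setup, the leader has radius $0$. Once it has radius $D$, it holds every token, and one Downlink completes gossip.

\begin{lemma}
\label{lem:up}
A leader with radius $j\le D$ can compute a schedule of $O((D+\Delta)L)$ rounds, in which only nodes of $R_j$ transmit, that delivers to it everything known to the nodes of $R_j$.
\end{lemma}
\begin{proof}
The leader can compute $W_0,\dots,W_j$, and it knows every edge that enters $R_{j-1}$. We maintain a set of {\em carriers}, initially $R_j$ without the leader, such that all information still to be delivered is known to some carrier. The leader is never a carrier. We describe a pass of at most $D+2\Delta+1$ rounds that halves the number of carriers. After $L$ passes none remain.

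The first part of a pass spends one round on each $i=j,j-1,\dots,1$. Let $S$ be the current set of carriers in $W_i$. Choose an inclusion-minimal $P\subseteq W_{i-1}$ that contains an out-neighbor of every node in $S$. Assign each $u\in S$ to an out-neighbor $p(u)\in P$. Call $u$ {\em lone} if no other node of $S$ is assigned to $p(u)$, and {\em parked} otherwise.

By minimality, each $p\in P$ is the only out-neighbor in $P$ of some node of $S$, and that node is necessarily assigned to $p$. It follows that a lone node $u$ has no out-neighbor in $P$ besides $p(u)$. So all lone nodes can transmit together, and each is heard by the node it is assigned to. That node takes over as carrier, unless it is the leader. This step does not increase the number of carriers. At the end of the first part, every carrier is parked.

In the second part, each parked node $u$ is heard by $p(u)$. To arrange this, draw an arc from $u$ to every other parked node that equals $p(u)$ or is an in-neighbor of $p(u)$. At most $\Delta$ arcs leave each node. Every subgraph of the underlying undirected graph thus has a vertex of degree at most $2\Delta$, and the graph has a proper coloring with $2\Delta+1$ colors. The color classes transmit in turn. When $u$ transmits, $p(u)$ listens and none of its other in-neighbors transmits.

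The nodes $p(u)$ other than the leader are the new carriers. Each was assigned at least two parked nodes, so the number of carriers has at least halved.
\end{proof}

\noindent Since $R_j\subseteq K$, the leader can announce this schedule with one Downlink.

\section{Gossip with $D\ge\Delta$}
\label{sec:deep}

When $D\ge\Delta$, a budget of $\tilde O(D\Delta)$ rounds pays for about $D/\Delta$ runs of a strong selector. This lets each node see that many hops upstream. The leader can then cross all those hops with a single round trip.

\paragraph{The LookAhead Gossip Algorithm.}
Let $r=\lceil D/\Delta\rceil$. After Setup, all nodes run the sequence of Theorem~\ref{thm:strong} a total of $r$ times. Then, for each $j=0,r,2r,\dots$ with $j<D$, the leader announces the Uplink schedule for $R_j$ by Downlink, and the nodes of $R_j$ execute it. A final Downlink distributes the tokens.

\paragraph{Analysis.}
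The cost of the selector runs balances the cost of the round trips.

\begin{theorem}
\label{thm:deep}
If $D\ge\Delta$, then LookAhead solves gossip in $O(D\Delta\log^3N)$ rounds.
\end{theorem}
\begin{proof}
After the first selector run, each node knows its in-neighbor list and the cards of its in-neighbors. After all $r$ runs, a node $v$ holds the card of every node at distance at most $r$ to $v$, and the list of every node at distance at most $r-1$ to $v$.

Suppose the leader has radius $j$ and collects what the nodes of $R_j$ know. Every node of $R_{j+r}$ is at distance at most $r$ to some node of $R_j$. Every node of $R_{j+r-1}$ is at distance at most $r-1$ to one. The leader therefore attains radius $j+r$. After $\lceil D/r\rceil\le\Delta$ round trips it has radius $D$.

The selector runs take $O(r\Delta^2L)=O(D\Delta L)$ rounds. By Lemmas~\ref{lem:down} and~\ref{lem:up}, the round trips take $O(\Delta\cdot DL^2)$ rounds. Adding Setup gives the bound.
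\end{proof}

\section{Gossip with $D<\Delta$}
\label{sec:shallow}

When $D$ is much smaller than $\Delta$, even one run of a strong selector is too expensive. On the other hand, the leader can now afford several round trips for each layer $W_j$.

\paragraph{Discussion: Discovering Edges.}
It is not enough to silence each node once it has been discovered. A node discovered through one edge may have other edges into $W_j$, and Uplink needs to know them. We therefore let discovered nodes keep transmitting, on a schedule that the leader tailors to the edges found so far.

\begin{lemma}
\label{lem:half}
Given a set $Y_v\subseteq[N]$ for each label $v$, there is a sequence of $O(\Delta L)$ subsets of $[N]$ with the following property. For every $v$ and every $X$ disjoint from $Y_v\cup\{v\}$ with $|X|+|Y_v|\le\Delta$, at least half of the elements of $X$ are isolated from $X\cup Y_v\cup\{v\}$ by sets in the sequence.
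\end{lemma}
\begin{proof}
Form $m'=\lceil8\Delta\ln(8N^2)\rceil$ sets by putting each label in each set independently with probability $p=1/(2\Delta)$. If the property fails, then there are $v$, a set $X$ of size $x\ge1$, and $Z\subseteq X$ with $|Z|\ge x/2$, such that no element of $Z$ is isolated.

For a fixed such triple, one random set isolates an element of $Z$ with probability at least $|Z|p(1-p)^\Delta\ge x/(8\Delta)$. All $m'$ sets fail to do so with probability at most $(8N^2)^{-x}$. There are at most $N(2N)^x\le(2N^2)^x$ triples for each $x$. The total failure probability is at most $\sum_{x\ge1}4^{-x}<1$.
\end{proof}

\noindent The {\em default sequence} is a fixed sequence given by this lemma when every $Y_v$ is empty. All nodes can compute it.

\paragraph{The PeelLayer Gossip Algorithm.}
After Setup, there is a phase for each $j=0,\dots,D-1$. Phase $j$ consists of $L+1$ iterations. At the start of an iteration, let $Y_v$, for $v\in W_j$, be the set of in-neighbors that $v$ has reported to the leader. For other labels let $Y_v=\emptyset$. Let $K$ be the set of nodes whose cards the leader holds at this time. The iteration has four steps.
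\begin{enumerate}
\item By Downlink, the leader announces a sequence given by Lemma~\ref{lem:half} for the sets $Y_v$, together with the Uplink schedule for $R_j$.
\item The nodes outside $K$ run the default sequence.
\item The nodes in $K$ run the announced sequence.
\item The nodes of $R_j$ execute Uplink. In doing so they report every in-neighbor they have heard.
\end{enumerate}
After the last phase, a final Downlink distributes the tokens.

\paragraph{Analysis.}
Each iteration halves the number of missing edges at every node of the current layer.

\begin{theorem}
\label{thm:shallow}
If $D<\Delta$, then PeelLayer solves gossip in $O(D\Delta\log^3N)$ rounds.
\end{theorem}
\begin{proof}
Suppose the leader has radius $j$ when phase $j$ starts. Fix an iteration and a node $v\in W_j$. An in-neighbor's card travels with its messages, so $Y_v\subseteq K$. Split the unreported in-neighbors of $v$ into the set $X_1$ of those outside $K$ and the set $X_2$ of those inside $K$.

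In step 2, $v$ listens and its only participating in-neighbors are those in $X_1$. It hears at least half of them. In step 3, its participating in-neighbors are those in $X_2\cup Y_v$. At least half of $X_2$ is isolated from $X_2\cup Y_v\cup\{v\}$, so $v$ hears these nodes as well. Step 4 reports all of them to the leader.

The number of unreported in-neighbors of $v$ starts at no more than $\Delta\le2^L$, so it is zero after $L+1$ iterations. The leader then has the lists of all nodes in $W_j$ and the cards of all their in-neighbors. That is, it has radius $j+1$.

An iteration takes $O(DL^2+\Delta L)$ rounds, and there are $D(L+1)$ iterations. Including Setup, the total is $O(D^2L^3+D\Delta L^3)=O(D\Delta L^3)$.
\end{proof}

\section{A Lower Bound for Strongly Connected Networks}
\label{sec:lower}

We now show that the two algorithms are optimal up to logarithmic factors. The bound holds even if $N=n$ and only one token has to be delivered.

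\begin{theorem}
\label{thm:lower}
Let $\Delta\ge5$, $D\ge32\log n$ and $D\Delta\le n$. For every deterministic algorithm there is a strongly connected network with label set $[n]$, diameter at most $D$ and in-degrees at most $\Delta$, on which some token needs $\Omega(D\Delta/\log(D\Delta))$ rounds to reach all nodes.
\end{theorem}

\paragraph{Discussion: Circular Choices.}
In a chain of layers, an adversary can delay a message by $\Omega(\Delta)$ rounds per layer. It chooses the members of each layer so that they collide just when the message arrives. If the chain is closed into a cycle, this strategy breaks down. The later layers transmit from the first round, and their identities can travel around the cycle and change the behavior of the earlier layers.

We place several chains around a ring. As long as a chain succeeds in delaying its input, its output depends only on its own membership. The remaining task is to choose all the memberships so that each chain delays the output of the one before it.

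\subsection{Closing a Cycle}

We first solve this task in the abstract. Consider finite nonempty sets $H_0,H_1,\dots,H_{2t}$ with $H_{2t}=H_0$, and a successor relation from each $H_{i-1}$ to $H_i$. A {\em descendant} of an element is anything reached from it by following these relations in order.

\begin{lemma}
\label{lem:cycle}
Suppose that $|H_i|\le M<2^{2^t}$ for all $i$, and that any two elements of $H_{i-1}$, equal or not, have a common successor in $H_i$. Then there are $h_i\in H_i$, with $h_{2t}=h_0$, such that each $h_i$ is a successor of $h_{i-1}$.
\end{lemma}
\begin{proof}
Let $b=2^t$. By repeated pairing, any $b$ elements of $H_0$ have a common descendant in $H_t$. Likewise, any $b$ elements of $H_t$ have a common descendant in $H_{2t}$.

For $z\in H_t$, let $A(z)$ be the set of elements of $H_0$ that have $z$ as a descendant. Let $\mu$ be any distribution on $H_0$. Since $b$ independent samples from $\mu$ always lie in a common $A(z)$,
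\[
1\le\sum_{z\in H_t}\mu(A(z))^b\le M\max_z\mu(A(z))^b .
\]
Some $z$ therefore has $\mu(A(z))\ge M^{-1/b}>1/2$. By the minimax theorem, there is a distribution $\nu$ on $H_t$ such that $\Pr_{z\sim\nu}[h\in A(z)]\ge1/2$ for every $h\in H_0$.

We now sparsify $\nu$, as in Newman's Theorem. Draw $z_1,\dots,z_b$ independently from $\nu$. A fixed $h$ lies in none of the sets $A(z_i)$ with probability at most $2^{-b}$. As $M2^{-b}<1$, there is a draw for which these sets cover $H_0$.

Let $h^*\in H_{2t}$ be a common descendant of $z_1,\dots,z_b$. Then $h^*$ is a descendant of every element of $H_0$. In particular, it is a descendant of itself.
\end{proof}

\noindent No fixed number of sets would suffice in this lemma, because digraphs in which every two vertices have a common successor can have arbitrarily large girth~\cite{ahlnvw15}.

\subsection{The Ring Network}

Fix an algorithm, extended arbitrarily to histories on which it is undefined. Set
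\[
t=\lceil\log(D\Delta)\rceil,\qquad k=2t,\qquad \ell=\Big\lfloor\frac{D}{4k}\Big\rfloor,\qquad \tau=\Big\lfloor\frac{\Delta-1}{4}\Big\rfloor,\qquad T=\ell\tau .
\]
The assumptions give $k\le4\log n$, so $\ell\ge2$. Also $\tau\ge\Delta/8$, and hence $T\ge D\Delta/(64k)$. We divide the first $T$ rounds into $\ell$ consecutive {\em windows} of $\tau$ rounds.

\paragraph{Gadgets.}
Partition $[n]$ among $k$ gadgets, numbered modulo $k$. Each gadget receives $\ell$ disjoint {\em pools} $Q_1,\dots,Q_\ell$ of $4\tau+1$ labels, a label for its {\em gate}, and a label for its {\em port}. This uses at most $k(\ell\Delta+2)\le D\Delta\le n$ labels. Any others go to gadget $0$.

A {\em configuration} of a gadget is a choice of nonempty layers $X_j\subseteq Q_j$ for $j=1,\dots,\ell$. Let $X_{\ell+1}$ consist of the gate. The gadget's remaining labels, including its port, form its {\em tail}. The edges are as follows.
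\begin{itemize}
\item The port of the previous gadget has an edge to each node of $X_1$.
\item For $j\le\ell$, each node of $X_j$ has an edge to each node of $X_{j+1}$.
\item The gate has an edge to each node of the tail.
\item The tail forms a balanced binary tree, in label order, directed toward the port at its root.
\end{itemize}

Whatever the configurations, all labels are used and all in-degrees are at most $\Delta$. Every node reaches its own port in at most $\ell+2+\log n$ hops. A port reaches every node of the next gadget in at most $\ell+2$ hops. The network is therefore strongly connected, with diameter at most $(k+1)(\ell+2)+\log n\le3k\ell+\log n\le D$.

The token at the port of gadget $0$ is a bit $\beta$. All other tokens have fixed values.

\paragraph{Analysis.}
A {\em stream} specifies a message or silence for each of the first $T$ rounds. We can run a configured gadget by itself on a stream, by treating the stream as the transmissions of the previous port. The gadget is acyclic, so its layers and gate behave independently of its tail, and hence of $\beta$.

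\begin{definition}
A configuration {\em blocks} a stream if, when the gadget runs on that stream, there is no $j\le\ell$ and no round of window $j$ in which exactly one node of $X_j$ transmits.
\end{definition}

\begin{lemma}
\label{lem:block}
For any gadget and any four streams, some configuration blocks all four.
\end{lemma}
\begin{proof}
Choose the layers in order. Once $X_1,\dots,X_{j-1}$ are fixed, the behavior that a label $u\in Q_j$ would have as a member of $X_j$ is determined for each stream. It does not depend on the other members of $X_j$ or on later layers.

Record in a vector of $\mathbb F_2^{4\tau}$ whether $u$ would transmit, for each of the four streams and each round of window $j$. There are $4\tau+1$ such vectors, so a nonempty subset of them sums to zero. Let $X_j$ be the corresponding labels. On each stream, an even number of nodes of $X_j$ then transmit in every round of window $j$.
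\end{proof}

\begin{lemma}
\label{lem:same}
For a fixed configuration, the gate has the same history through round $T$ on every stream that the configuration blocks.
\end{lemma}
\begin{proof}
Compare the runs on two blocked streams. We show that each node of $X_{j+1}$ has the same history in both through round $j\tau$. This is trivial for $j=0$.

Suppose it holds for $j-1$. Then the nodes of $X_j$ transmit identically through round $(j-1)\tau$. They are the only in-neighbors of the nodes in $X_{j+1}$, whose histories therefore also agree through that round. During window $j$, the nodes of $X_{j+1}$ hear nothing in either run. This proves the statement for $j$, and the case $j=\ell$ is the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:lower})]
Let $H_i$ be the set of configurations of gadget $i$ that block at least one stream. It is nonempty by Lemma~\ref{lem:block}, and $|H_i|\le2^{\ell\Delta}<2^{2^t}$.

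Every edge entering a tail comes from its gate. By Lemma~\ref{lem:same}, a gadget in configuration $h\in H_i$ thus emits the same stream from its port on every input stream that it blocks, once $\beta$ is fixed. Call this stream $\mathrm{out}(h,\beta)$.

Declare $h'\in H_i$ a successor of $h\in H_{i-1}$ if $h'$ blocks both $\mathrm{out}(h,0)$ and $\mathrm{out}(h,1)$. By Lemma~\ref{lem:block}, any two elements of $H_{i-1}$ have a common successor. Lemma~\ref{lem:cycle} now gives configurations $h_0,h_1,\dots,h_k=h_0$, each a successor of the one before. Build the ring from these configurations.

Fix $\beta$, and run each gadget $i$ by itself on the stream $\mathrm{out}(h_{i-1},\beta)$. It blocks this stream, so it emits $\mathrm{out}(h_i,\beta)$. That is exactly the stream supplied to gadget $i+1$. The $k$ separate runs agree on every connection between gadgets. By induction on the rounds, together they are the actual execution on the ring through round $T$.

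In this execution, gadget $1$ blocks its input for both values of $\beta$. By Lemma~\ref{lem:same}, its gate has the same history in both cases. It therefore does not know $\beta$ after $T=\Omega(D\Delta/\log(D\Delta))$ rounds.
\end{proof}

\section{Gossip without Strong Connectivity}
\label{sec:acyclic}

In an arbitrary directed network, we ask that each token get to all nodes reachable from its origin, and $D$ bounds the finite distances. Running the sequence of Theorem~\ref{thm:strong} a total of $D$ times solves this problem in $O(D\Delta^2\log N)$ rounds. We show that this is nearly the best possible.

\begin{theorem}
\label{thm:acyclic}
Let $\Delta\ge7$ and $D^2\Delta^2\le n$. Every deterministic algorithm for this problem needs $\Omega(D\Delta^2)$ rounds on some acyclic network with label set $[n]$, finite distances at most $D$ and in-degrees at most $\Delta$.
\end{theorem}
\begin{proof}
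Let $a=\lfloor(\Delta-1)/6\rfloor$, and divide time into windows of $a^2$ rounds. Create $4Da^2+1$ {\em lanes}, where lane $x$ has nodes $(x,0),\dots,(x,D)$. These use at most $n$ labels, and the other labels are isolated nodes. The token of $(x,0)$ is a bit, and all other tokens are fixed. A lane is {\em live} until we {\em retire} it by fixing its bit.

In stage $j=1,\dots,D$, we choose the in-neighbors of the nodes $(x,j)$ on live lanes. We maintain the following invariant after stage $j$. For each live $x$, the history of $(x,j)$ depends only on the bit of $x$ and the bits of retired lanes, and through window $j$ it does not depend on the bit of $x$. This is trivial for $j=0$.

At the start of stage $j$, for each live $x$ and bit $\beta$, let $S(x,\beta)$ be the set of rounds of window $j$ in which $(x,j-1)$ transmits when its lane has bit $\beta$. By the invariant, this set is well defined. Perform the following procedure, starting with all rounds of the window unmarked.
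\begin{enumerate}
\item While some $S(x,\beta)$ with $x$ live contains at least $a$ unmarked rounds, retire $x$ with bit $\beta$ and mark the rounds of $S(x,\beta)$.
\item For each unmarked round in turn, if it lies in some $S(x,\beta)$ with $x$ live, retire one such $x$ with bit $\beta$.
\end{enumerate}
Step 1 retires at most $a$ lanes, and step 2 at most $a^2$. If $x$ remains live, then $S(x,0)\cup S(x,1)$ contains fewer than $2a$ unmarked rounds. So there are at most $3a$ newly retired lanes $y$ whose nodes $(y,j-1)$ between them transmit in every round of this union.

Perform the procedure a second time, with the marks erased, to get a second such group for each lane that is still live. The two groups are disjoint. For each live $x$, let the in-neighbors of $(x,j)$ be $(x,j-1)$ and the nodes $(y,j-1)$ from its two groups. The in-degree is at most $6a+1\le\Delta$.

Before window $j$, node $(x,j-1)$ transmits identically for both values of its lane's bit. During window $j$, whenever it might transmit, at least two other in-neighbors of $(x,j)$ transmit as well. The invariant is therefore preserved.

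Each stage retires at most $2(a+a^2)\le4a^2$ lanes, so some lane $x$ survives all $D$ stages. Fix the bits of the other live lanes arbitrarily. Node $(x,D)$ is reachable from $(x,0)$ but does not know its token after $Da^2=\Omega(D\Delta^2)$ rounds. Every edge goes from some level $j-1$ to level $j$, so the network is acyclic and its finite distances are at most $D$.
\end{proof}

\end{document}
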